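\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A proper-time proof of the dynamical residue formula]
{A proper-time proof of the dynamical residue formula for Lorentzian
spectral zeta functions}
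\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang and Wrochna showed that the poles of the spectral zeta function density
of the wave operator can be read off from the scaling of its complex powers
towards the diagonal. We give a short proof, valid in every dimension. The
Hadamard parametrix is written as an integral over a bounded interval of
proper time, and its scaling law follows from a change of variables. The
same integral lets us compare it with the true complex powers directly from
the Feynman condition. We also show that a causality assumption, left
implicit in the original statement, cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}
On a compact Riemannian manifold, the residues of the spectral zeta function
are Guillemin--Wodzicki residues \cite{Gui,Wod}. These can be read off from
the logarithmic singularity of a Schwartz kernel at the diagonal. Dang and
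Wrochna \cite{DW22} found a Lorentzian counterpart of this fact, and our
purpose is to give a simpler proof of their theorem.

Let $(M,g)$ be a Lorentzian manifold of dimension $n$ and signature
$(+,-,\dots,-)$. Let $P$ be a self-adjoint extension in $L^2(M)$ of the wave
operator $\square_g$ on $C_c^\infty(M)$. Fix $z$ with $\Im z>0$, and let
$K_\alpha$ be the Schwartz kernel of $(P-z)^{-\alpha}$, with the principal
branch of the power and with respect to the volume density.

There are two ways to extract local information from $K_\alpha$. One can
restrict it to the diagonal $\Delta\subset M\times M$ for large $\Re\alpha$
and continue meromorphically. This gives the \emph{spectral zeta function
density} $\zeta_z(\alpha)=\iota_\Delta^*K_\alpha$. One can also fix $\alpha$
and pull $K_\alpha$ back by the flow of an \emph{Euler vector field} $X$,
which shrinks distances to $\Delta$ by a factor $\tau$. The coefficient of
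$\log(1/\tau)$ as $\tau\to0$ is the \emph{dynamical residue}
$\res_XK_\alpha$.

As in \cite{DW22}, we assume that $\square_g$ has \emph{Feynman resolvent}
(Definition~\ref{def:feynman}). We also assume that $(M,g)$ is
\emph{non-returning}: every neighbourhood $C$ of a point contains a
neighbourhood of that point such that all null geodesic segments with both
ends in the latter lie in $C$. Strongly causal spacetimes, and hence globally
hyperbolic ones, are non-returning.

\begin{theorem}[cf.~Theorem~\ref{thm:final}]\label{thm:main}
Suppose that $(M,g)$ is non-returning and that $\square_g$ has Feynman
resolvent. For every $\alpha\in\C$ and every Euler vector field $X$, the
dynamical residue of $K_\alpha$ exists and satisfies
\begin{equation}\label{eq:main}
\res_XK_\alpha=2\res_{\alpha'=\alpha}\zeta_z(\alpha').
\end{equation}
In particular, it does not depend on $X$.
\end{theorem}

For even $n$ this is \cite[Thm.~1.2]{DW22}, and Theorem~\ref{thm:final}
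contains the detailed version from \cite[\S5.2]{DW22}. The statement printed
there needs three adjustments.
\begin{enumerate}
\item \emph{Causality.} No causality assumption is stated in \cite{DW22}.
However, the examples named there are globally hyperbolic, and so are the
spacetimes of \cite{DW25}, from which the key parametrix estimate is quoted.
Some such assumption is necessary: Appendix~\ref{app} exhibits a flat torus
with Feynman resolvent on which $\zeta_z$ does not exist. Our argument also
applies in any other situation where the quoted estimate holds
(Remark~\ref{rem:compare}).
\item \emph{Sign.} The definition in \cite{DW22} selects the coefficient of
$\log\tau$, whereas the formulas stated there hold for that of $\log(1/\tau)$.
For instance, the kernel $\frac1{2\pi}\log\frac1{|x-y|}$ on $\R^2$ has
Guillemin--Wodzicki density $+\frac1{2\pi}$. With the printed definition,
the $2$ in \eqref{eq:main} becomes $-2$.
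\item \emph{Exponents.} For $2\alpha\notin\mathbb Z$, non-integer exponents
must be allowed in the scaling expansion, as is done for pseudodifferential
operators in \cite[\S3]{DW22}.
\end{enumerate}

\subsection{Summary}
Near $\Delta$, we build $K_\alpha$ from the functions
\[
G_\beta(\sigma)=\int_0^1t^{\beta-1}e^{i\sigma/4t}\,dt,
\]
where $\sigma$ is the signed squared geodesic distance. The reason for
\eqref{eq:main}, including the factor $2$, is that
\[
G_\beta(0)=\frac1\beta,\qquad
G_0(\tau^2\sigma)=G_0(\sigma)+\int_1^{\tau^{-2}}e^{i\sigma/4t}\,\frac{dt}t
=2\log\frac1\tau+O(1).
\]
Section~\ref{s:scaling} recalls the definitions and handles an arbitrary
Euler vector field by one ordinary differential equation.
Section~\ref{s:parametrix} turns the computation above into the theorem for
the parametrix. Section~\ref{s:powers} compares the parametrix with
$K_\alpha$.

The proof in \cite{DW22} works in momentum space. It uses a normal form for
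$X$, the Kuranishi trick, a triple expansion of distribution-valued symbols,
a cohomological vanishing result and a Wick rotation. It then quotes from
\cite{DW25} both the comparison with $K_\alpha$ and the residues of $\zeta_z$.
We need none of these. Our outside tools are standard microlocal analysis,
the Banach--Steinhaus theorem and the two-constants theorem.

\subsection{Bibliographical remarks}
The theorem and the notion of dynamical residue are due to Dang and Wrochna
\cite{DW22}; we refer to the arXiv version, and we know of no other proof.
The meromorphic continuation of $\zeta_z$ is from their paper \cite{DW25}.
So is the plan of \S\ref{s:powers}: apply the resolvent to a truncated
parametrix, and show that the truncation error does not propagate back. That
analysis was extended by Dang--Vasy--Wrochna \cite{DVW}, Zeitoun \cite{Zei}
and Sadat Kyaee \cite{SK}. The last paper treats all dimensions and
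signatures, computes the residues of $\zeta_z$ with a Schwinger parameter,
and isolates no-return conditions similar to ours.

The proper-time ansatz is that of Schwinger \cite{Sch} and DeWitt \cite{DeW},
and the truncated Mellin transform goes back to Minakshisundaram--Pleijel
\cite{MP}. The view of the residue as a logarithmic defect of homogeneity
appears in Connes--Moscovici \cite{CM} and, in groupoid form, in
Couchet--Yuncken \cite{CY}. The equation in Lemma~\ref{lem:flow} is the
Moser-type argument of Bursztyn--Lima--Meinrenken \cite{BLM}; see also
\cite[Lem.~2.1]{Mei}.

\section{Scaling and dynamical residue}\label{s:scaling}

\subsection{Definitions}
We identify a neighbourhood of $\Delta$ with a neighbourhood of the zero
section of $TM$ by $(x,v)\mapsto(x,\exp_xv)$. An \emph{Euler vector field} is
a vector field near $\Delta$ of the form
\[
X=\big(v+Z(x,v)\big)\cdot\partial_v,\qquad Z=O(|v|^2).
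\]
Equivalently, $X$ is tangent to the fibres, and $Xf-f$ vanishes to second
order on $\Delta$ whenever $f$ vanishes on $\Delta$. For $0<\tau\le1$, let
$\psi_\tau$ be the flow of $X$ at time $\log\tau$. An open neighbourhood
$\cU$ of $\Delta$ is \emph{stable} if $\psi_\tau(\cU)\subset\cU$ for all such
$\tau$.

For a closed cone $\Lambda\subset T^*\cU\setminus o$, let $\cD'_\Lambda(\cU)$
be the space of distributions with wavefront set in $\Lambda$
\cite[\S8.2]{H}. Its seminorms are those of $\cD'$, together with polynomially
weighted suprema of local Fourier transforms on cones away from $\Lambda$.
Each of them is dominated by some $C^k$ norm on a compact set.

\begin{definition}\label{def:tame}
Let $\cU$ be stable, and suppose that $\psi_\tau^*\Lambda\subset\Lambda$ and
$\Lambda|_\Delta=N^*\Delta\setminus o$. We call $T\in\cD'_\Lambda(\cU)$
\emph{tame log-polyhomogeneous} if
\begin{equation}\label{eq:tame}
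\psi_\tau^*T\sim\sum_\mu\tau^\mu\,(T_\mu+T'_\mu\log\tau)
\quad\text{in }\cD'_\Lambda(\cU)\text{ as }\tau\to0,
\end{equation}
where $\mu$ runs through $(\mu_0+\N_0)\cup\N_0$ for some $\mu_0\in\C$, and
$T'_\mu=0$ unless $\mu\in\N_0$. The symbol $\sim$ means that, for every $r$,
keeping the terms with $\Re\mu\le r$ leaves an error $O(\tau^r)$ in each
seminorm.
\end{definition}

The coefficients in \eqref{eq:tame} are unique. The group law therefore gives
$\psi_\tau^*T_\mu=\tau^\mu(T_\mu+T'_\mu\log\tau)$, so that
$T'_\mu=(X-\mu)T_\mu$. The Laplace transform of the flow,
$\int_0^1\tau^{s-1}\psi_\tau^*T\,d\tau$, extends meromorphically, with polar
part $T_0/s-T'_0/s^2$ at $s=0$. Its residue there, the projection $\Pi_0T$ on
the resonance $0$, is thus $T_0$.

\begin{definition}
The \emph{dynamical residue} of $T$ is
\[
\res_XT=-\iota_\Delta^*(X\Pi_0T)=-\iota_\Delta^*T'_0,
\]
provided that this restriction exists.
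\end{definition}

\subsection{The rescaled flow}
Let $Q(v)=-v_0^2+v_1^2+\dots+v_{n-1}^2$. We call a distribution on $\R^n$
\emph{invariant} if it is invariant under the orthogonal group of $Q$. By
means of local orthonormal frames, it defines a distribution on $TM$, which
we denote by the same letter. For example, $Q$ gives the symmetric function
\[
\sigma(x,y)=-g_x(v,v),\qquad y=\exp_xv .
\]

\begin{lemma}\label{lem:flow}
Let $X$ be an Euler vector field. There exist $\cU$ and $\Lambda$ as in
Definition~\ref{def:tame}, with $\cU$ arbitrarily small, such that
$\Phi_\tau=\tau^{-1}\psi_\tau\colon\cU\to TM$ extends smoothly to
$\tau\in[0,1]$. Moreover, for every invariant $h$, the map
$\tau\mapsto\Phi_\tau^*h$ is smooth from $[0,1]$ to $\cD'_\Lambda(\cU)$.
\end{lemma}

\begin{proof}
In each fibre, $\Phi_\tau$ solves
\[
\partial_\tau\Phi_\tau=\tau^{-2}Z(x,\tau\Phi_\tau),\qquad\Phi_1=\mathrm{id}.
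\]
The right-hand side is smooth across $\tau=0$ and vanishes on the zero
section. Fix a Euclidean norm on the fibres, and put $\cU=\{|v|<\rho(x)\}$
with $\rho>0$ continuous and small. Then solutions starting in $\cU$ exist
for $\tau\in[0,1]$. We may also arrange that $|Z|\le|v|/2$ on $\cU$, which
makes $\cU$ stable. Each $\Phi_\tau$ is a diffeomorphism onto its image and
fixes $\Delta$ pointwise.

Let $\Lambda_0\subset T^*(TM)\setminus o$ be the annihilator of the
horizontal bundle of the Levi-Civita connection. It is invariant under fibre
dilations and equals $N^*\Delta\setminus o$ over $\Delta$. An invariant $h$ is
preserved by parallel transport, so horizontal vector fields annihilate it and
$\WF(h)\subset\Lambda_0$. Put
$\Lambda=\bigcup_{\tau\in[0,1]}\Phi_\tau^*\Lambda_0$. This cone is closed by
compactness, and it equals $N^*\Delta\setminus o$ over $\Delta$. We have
$\psi_s^*\Lambda\subset\Lambda$ because
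$\Phi_\tau\circ\psi_s=s\,\Phi_{\tau s}$.

The pull-backs by a compact smooth family of diffeomorphisms $\Phi_\tau$ are
equicontinuous from $\cD'_{\Lambda_0}$ to $\cD'_\Lambda$, with $\Lambda$
defined as above (\cite[Thm.~8.2.4]{H} with parameters; see
\cite[\S5.3]{BDH}). So $\Phi_\tau^*h$ is bounded in $\cD'_\Lambda(\cU)$. The
same holds for all its $\tau$-derivatives, since
$\partial_\tau\Phi_\tau^*h=Y_\tau\Phi_\tau^*h$ for a smooth family of vector
fields $Y_\tau$.
\end{proof}

\section{The Hadamard parametrix in proper time}\label{s:parametrix}

\subsection{The parametrix}
We write $i^\alpha=e^{i\pi\alpha/2}$ and
$(\alpha)_j=\Gamma(\alpha+j)/\Gamma(\alpha)$. For $t>0$, the flat
Schr\"odinger kernel is
\[
w_t(v)=(2\pi)^{-n}\int e^{iv\cdot\xi-itQ(\xi)}\,d\xi
=i^{1-n/2}(4\pi t)^{-n/2}e^{iQ(v)/4t}.
\]
The first expression shows that $t\mapsto w_t$ is smooth from $[0,\infty)$ to
$\mathcal S'(\R^n)$, with $w_0=\delta$. As $w_t$ is invariant, we may regard it
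as a kernel $w_t(x,y)$ near $\Delta$.

Let $P$ act on $x$, and use normal coordinates centred at $y$, with radial
vector field $E$ and $J=|\det g|^{1/2}$. By the Gauss lemma,
\[
(\partial_t+iP)(w_tb)=w_t\big(\partial_t+iP+t^{-1}D\big)b,
\qquad D=E+\tfrac12E\log J.
\]
The \emph{Hadamard coefficients} $u_j(x,y)$ are the smooth solutions of
$(D+j)u_j=-Pu_{j-1}$ with $u_{-1}=0$ and $u_0(y,y)=1$, obtained by integrating
along rays. The functions
\begin{equation}\label{eq:aj}
a_j=\sum_{p=0}^j\frac{z^p}{p!}\,u_{j-p}
\end{equation}
solve the same equations with $P-z$ in place of $P$. Hence, by telescoping,
\begin{equation}\label{eq:wkb}
\big(\partial_t+i(P-z)\big)\Big(w_t\sum_{j=0}^N(it)^ja_j\Big)
=i(it)^Nw_t\,(P-z)a_N .
\end{equation}

For $\Re\alpha>0$, define
\begin{equation}\label{eq:H}
\begin{aligned}
h_\alpha&=\frac{i^\alpha}{\Gamma(\alpha)}\int_0^1t^{\alpha-1}w_t\,dt,\\
H_\alpha^N&=\frac{i^\alpha}{\Gamma(\alpha)}\int_0^1t^{\alpha-1}w_t
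\sum_{j=0}^N(it)^ja_j\,dt=\sum_{j=0}^N(\alpha)_j\,a_j\,h_{\alpha+j}.
\end{aligned}
\end{equation}
Taylor expansion of $w_t$ at $t=0$ shows that $h_\alpha$ extends to an entire
family of invariant distributions. So $H_\alpha^N$ is entire too. If
$\beta=\alpha-n/2$ has positive real part, then $h_\alpha$ is the continuous
function
\begin{equation}\label{eq:h}
h_\alpha(v)=c_\alpha\int_0^1t^{\beta-1}e^{iQ(v)/4t}\,dt,\qquad
c_\alpha=\frac{i^{1+\beta}}{(4\pi)^{n/2}\,\Gamma(\alpha)} .
\end{equation}

\subsection{Scaling and residue computation}

\begin{lemma}\label{lem:model}
For every $\alpha\in\C$, there are an invariant distribution $k_\alpha$ and
invariant smooth functions $s_\alpha,\ell_\alpha$ such that
\[
h_\alpha(\tau v)=\tau^{2\alpha-n}k_\alpha(v)+s_\alpha(\tau v)
+\ell_\alpha(\tau v)\log\tau,\qquad 0<\tau\le1 .
\]
Moreover, $\ell_\alpha(0)=-2c_{n/2}$ if $\alpha=n/2$, and $\ell_\alpha(0)=0$
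otherwise.
\end{lemma}

\begin{proof}
In \eqref{eq:h}, replace $v$ by $\tau v$ and $t$ by $\tau^2t$. Split the
integral at $t=1$, and expand the exponential on $[1,\tau^{-2}]$. This gives
\[
h_\alpha(\tau v)=\tau^{2\beta}h_\alpha(v)+c_\alpha\sum_{l\ge0}
\frac{(iQ(v)/4)^l}{l!}\;\frac{\tau^{2l}-\tau^{2\beta}}{\beta-l},
\]
where the last quotient equals $-2\tau^{2l}\log\tau$ if $\beta=l$. Both sides
are entire in $\alpha$, so the identity holds for all $\alpha$. Now take
\[
s_\alpha=c_\alpha\sum_{l\ne\beta}\frac{(iQ/4)^l}{l!\,(\beta-l)},\qquad
k_\alpha=h_\alpha-s_\alpha,
\]
and take $\ell_\alpha=-2c_\alpha(iQ/4)^\beta/\beta!$ if $\beta\in\N_0$ and
$\ell_\alpha=0$ otherwise.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\cU$ and $\Lambda$ be as in Lemma~\ref{lem:flow}. For all $\alpha\in\C$,
the distribution $H_\alpha^N$ is tame log-polyhomogeneous, with
$\mu_0=2\alpha-n$. The restriction $\iota_\Delta^*H_\alpha^N$, defined for
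$\Re\alpha>n/2$, extends meromorphically to $\C$, and
\[
\res_XH_\alpha^N=2\res_{\alpha'=\alpha}\iota_\Delta^*H_{\alpha'}^N=
\begin{cases}
\dfrac{2i\,a_{n/2-\alpha}(x,x)}{(4\pi)^{n/2}\,\Gamma(\alpha)}
&\text{if }\frac n2-\alpha\in\{0,\dots,N\},\\[1ex]
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Pull back Lemma~\ref{lem:model} by $\Phi_\tau$ and use
$\psi_\tau=\tau\Phi_\tau$. We obtain
\[
\psi_\tau^*H_\alpha^N
=\tau^{2\alpha-n}\sum_{j=0}^N(\alpha)_j\,\tau^{2j}\,(\psi_\tau^*a_j)\,
\Phi_\tau^*k_{\alpha+j}+\psi_\tau^*s+(\psi_\tau^*\ell)\log\tau,
\]
where $s=\sum_j(\alpha)_ja_js_{\alpha+j}$ and
$\ell=\sum_j(\alpha)_ja_j\ell_{\alpha+j}$ are smooth functions. By
Lemma~\ref{lem:flow}, the sum over $j$, $\psi_\tau^*s$ and $\psi_\tau^*\ell$
are smooth in $\tau\in[0,1]$ with values in $\cD'_\Lambda(\cU)$. Taylor's
formula at $\tau=0$ therefore gives \eqref{eq:tame}. The coefficient of
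$\tau^0\log\tau$ is the smooth function $(x,y)\mapsto\ell(x,x)$, so
\[
\res_XH_\alpha^N=-\sum_{j=0}^N(\alpha)_j\,a_j(x,x)\,\ell_{\alpha+j}(0).
\]
On the other hand, \eqref{eq:h} gives
\[
\iota_\Delta^*H_\alpha^N=\sum_{j=0}^N(\alpha)_j\,a_j(x,x)\,
\frac{c_{\alpha+j}}{\alpha+j-n/2}.
\]
Only the index $j=n/2-\alpha$ contributes to either residue. For this index,
$-\ell_{\alpha+j}(0)=2c_{n/2}$ and
$(\alpha)_jc_{n/2}=i(4\pi)^{-n/2}/\Gamma(\alpha)$.
\end{proof}

\section{From the parametrix to complex powers}\label{s:powers}

\subsection{The Feynman condition}
Let $R(\lambda)=(P-\lambda)^{-1}$, and let $p(x,\xi)=-g^{-1}_x(\xi,\xi)$ be
the principal symbol of $P$. Let $\cF$ be the set of pairs of rays
$(q_1,q_2)$ in $T^*M\setminus o$ such that either $q_1$ and $q_2$ have the
same base point, or $q_2$ is null and $q_1$ lies on its forward orbit under
the Hamilton flow of $p$.

For $\varepsilon>0$, the contour $\gamma_\varepsilon$ consists of two
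half-lines which rise to the left and to the right from $i\varepsilon$ at a
fixed angle in $(0,\pi/2)$ with the horizontal. Near $i\varepsilon$ they are
joined by the arc of radius $\varepsilon/2$ passing below that point.

\begin{definition}\label{def:feynman}
We say that $\square_g$ has \emph{Feynman resolvent} if $P$ has the following
property. For every $(q_1,q_2)\notin\cF$ and $s\in\R$, there are conic
neighbourhoods of $q_1$ and $q_2$ such that
\[
\langle\lambda\rangle^{1/2}B_1R(\lambda)B_2^*\colon
H^r_c(M)\to H^{r+s}_{\rm loc}(M)
\]
is bounded uniformly in $\lambda\in\gamma_\varepsilon$, for all $r\in\R$, all
$\varepsilon>0$ and all properly supported $B_i\in\Psi^0(M)$ microsupported
in these neighbourhoods.\footnote{In \cite[\S5.2]{DW22} the bound is required
of all $B_i$ elliptic at $q_i$. We require it only of operators microsupported
near $q_i$. Any such operator, including a smoothing one, is a difference of
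two that are also elliptic at $q_i$.}
\end{definition}

Assume this from now on. Choose a contour $\gamma$ in the upper half-plane
which agrees with $\gamma_1$ outside a compact set and passes below $z$ from
left to right, avoiding the half-line $z+i[0,\infty)$. On $\gamma$ we have
$\Im\lambda\ge c\langle\lambda\rangle$ for some $c>0$.

\begin{lemma}\label{lem:feynman}
The following hold uniformly in $\lambda\in\gamma$.
\begin{enumerate}
\item[(a)] Suppose that $B_1,B_2\in\Psi^0(M)$ have compactly supported kernels
and that $\WF'(B_1)\times\WF'(B_2)$ does not meet $\cF$. Then the kernel of
$B_1R(\lambda)B_2$ is bounded in $C^\infty(M\times M)$.
\item[(b)] For each compact $L\subset M$ and each $m$, there is $m'$ such that
$\|R(\lambda)f\|_{C^m(L)}\le C\|f\|_{C^{m'}}$ for all smooth $f$ supported
in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\gamma_1$, part (a) follows from the definition by microlocal partitions
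of unity, one for each $s$. This includes the case where a microsupport is
empty, since every ray occurs, on either side, in some pair outside $\cF$.

It remains to treat a compact subset of the upper half-plane. Enclose it,
together with a segment of $\gamma_1$, in a closed disc contained in that
half-plane. The two-constants theorem \cite[\S4.3]{Ran} provides $\omega>0$
such that a holomorphic function bounded by $1$ on the disc and by
$\delta\le1$ on the segment is bounded by $\delta^\omega$ on the compact set.
Apply this to a local Fourier transform of the kernel, at frequency
$(\xi,\eta)$. It is holomorphic in $\lambda$, and it is bounded on the disc
uniformly in $(\xi,\eta)$ because $\|R(\lambda)\|\le1/\Im\lambda$. It
decreases rapidly in $(\xi,\eta)$ on the segment, hence also on the compact
set. This proves (a).

Given $f\in C_c^\infty(M)$, apply (a) to a cutoff function $B_1$ and a
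rank-one smoothing operator $B_2$ with range $\C f$. We find that
$R(\lambda)f$ is bounded in $C^\infty(M)$. Now (b) follows from the
Banach--Steinhaus theorem.
\end{proof}

\subsection{Approximation of complex powers}

\begin{proposition}\label{prop:approx}
Suppose that $(M,g)$ is non-returning and that $\square_g$ has Feynman
resolvent. Every $x_0\in M$ has a neighbourhood $V$, independent of $z$, with
the following property. For each $m$ and all sufficiently large $N$, the
difference $K_\alpha-H_\alpha^N$ is holomorphic in $\{\Re\alpha>-m\}$ with
values in $C^m(V\times V)$.
\end{proposition}

\begin{proof}
\emph{Step 1: truncation.}
Let $\Omega$ be a small geodesically convex neighbourhood of $x_0$. Let
$\chi\in C_c^\infty(\Omega)$ equal $1$ near a compact neighbourhood $C$ of
$x_0$. Choose an open $V_1$ with $x_0\in V_1\subset C$ such that null geodesic
segments with ends in $V_1$ lie in $C$. Let $\varphi\in C_c^\infty(V_1)$ equal
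$1$ on a neighbourhood $V$ of $x_0$, and let $\theta\in C_c^\infty([0,2))$
equal $1$ on $[0,1]$. Let $W(t)$ be the operator with kernel
\[
\theta(t)\,\chi(x)\,\varphi(y)\,w_t(x,y)\sum_{j=0}^N(it)^ja_j(x,y).
\]
For $f\in C_c^\infty(M)$, the map $t\mapsto W(t)f$ is smooth from $[0,\infty)$
to $C_c^\infty(\Omega)$, and $W(0)f=\varphi f$. By \eqref{eq:wkb},
\[
\big(\partial_t+i(P-z)\big)W(t)=F(t)=F_1(t)+F_2(t),
\]
where $F_1$ and $F_2$ have kernels
\[
t^{N-n/2}\,b_1\,e^{i\sigma/4t}\qquad\text{and}\qquad
t^{-n/2-1}\,b_2\,e^{i\sigma/4t},
\]
with $b_1,b_2\in C_c^\infty([0,2)\times\Omega\times V_1)$. Here $F_1$ collects
the error in \eqref{eq:wkb} and the term containing $\theta'$. The operator
$F_2$ comes from $[P,\chi]$, so $x\notin C$ on the support of $b_2$.

\smallskip
\emph{Step 2: the error does not return.}
We claim that, for large $N$,
\begin{equation}\label{eq:error}
\text{the kernel of $\varphi R(\lambda)F(t)$ is $O(t^m)$ in $C^m$, uniformly
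in $\lambda\in\gamma$.}
\end{equation}
The kernel of $F_1(t)$ is $O(t^{N-n/2-m-m'})$ in $C^{m+m'}$. So for $F_1$ the
claim follows from Lemma~\ref{lem:feynman}(b).

For $F_2$, consider the set of outgoing covectors
\[
\cO=\{(x,c\,d_x\sigma(x,y)):x\in\Omega\setminus C,\ y\in V_1,\ c>0\}.
\]
We have $d_x\sigma(x,y)=2g_x(\exp_x^{-1}y,\cdot)$, so $\cO$ is an open cone in
$T^*M\setminus o$. At such a covector, the Hamilton flow has velocity
$\partial_\xi p=-4c\exp_x^{-1}y$. Thus the forward orbit continues the geodesic
from $y$ to $x$ beyond $x$. If this geodesic is null, it has left $C$ and
cannot come back to $V_1$. Hence $T^*V_1\times\cO$ does not meet $\cF$.

Choose $B\in\Psi^0(M)$ with compactly supported kernel and $\WF'(B)\subset\cO$,
microlocally equal to the identity near the covectors $(x,d_x\sigma(x,y))$
with $(t,x,y)\in\supp b_2$. Write
\[
\varphi R(\lambda)F_2(t)=\big(\varphi R(\lambda)B\big)F_2(t)
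+\varphi R(\lambda)\,(1-B)F_2(t).
\]
By Lemma~\ref{lem:feynman}(a), the kernel of $\varphi R(\lambda)B$ is bounded
in $C^\infty$. Since $d_x\sigma\ne0$ on $\supp b_2$, integration by parts shows
that the first term is $O(t^\infty)$ in $C^\infty$. By non-stationary phase
and the choice of $B$, the kernel of $(1-B)F_2(t)$ is $O(t^\infty)$ in
$C_c^\infty$. So Lemma~\ref{lem:feynman}(b) gives the same bound for the second
term. In both cases, derivatives in $y$ only cost powers of $1/t$. This proves
\eqref{eq:error}.

\smallskip
\emph{Step 3: integration.}
Multiply the equation for $W$ by $e^{it(\lambda-z)}$, integrate by parts in
$t$, and apply $R(\lambda)$. On $C_c^\infty(M)$ this gives
\begin{equation}\label{eq:resolvent}
R(\lambda)\varphi=i\int_0^2e^{it(\lambda-z)}W(t)\,dt
-\int_0^2e^{it(\lambda-z)}R(\lambda)F(t)\,dt .
\end{equation}
Take $\arg(\lambda-z)\in(-3\pi/2,\pi/2)$. For $\Re\alpha>0$ and $t>0$,
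Cauchy's and Hankel's formulas read
\begin{gather*}
\frac1{2\pi i}\int_\gamma(\lambda-z)^{-\alpha}R(\lambda)\,d\lambda
=(P-z)^{-\alpha},\\
\frac1{2\pi i}\int_\gamma(\lambda-z)^{-\alpha}\,ie^{it(\lambda-z)}\,d\lambda
=\frac{i^\alpha t^{\alpha-1}}{\Gamma(\alpha)}.
\end{gather*}
Moreover, for $\lambda\in\gamma$ and $m\ge0$,
\begin{equation}\label{eq:decay}
\int_0^2t^m\,|e^{it(\lambda-z)}|\,dt\le C_m\langle\lambda\rangle^{-m-1}.
\end{equation}
The case $m=0$ justifies integrating \eqref{eq:resolvent} against
$(\lambda-z)^{-\alpha}\,d\lambda/2\pi i$ and exchanging the integrals. In view
of \eqref{eq:H}, the result on $V\times V$ is
\begin{align*}
K_\alpha-H_\alpha^N={}&\frac{i^\alpha}{\Gamma(\alpha)}
\int_1^2t^{\alpha-1}W(t)\,dt\\
&-\frac1{2\pi i}\int_\gamma\int_0^2(\lambda-z)^{-\alpha}e^{it(\lambda-z)}\,
\varphi R(\lambda)F(t)\,dt\,d\lambda .
\end{align*}
The first term on the right is entire with values in $C^\infty$. By
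\eqref{eq:error} and \eqref{eq:decay}, the second is holomorphic in
$\{\Re\alpha>-m\}$ with values in $C^m$. The left-hand side is entire with
values in $\cD'$, because
$(P-z)^{-\alpha}f=(P-z)^{-\alpha-k}(P-z)^kf$ for $f\in C_c^\infty(M)$ and
$k\in\N_0$. The identity therefore extends from $\Re\alpha>0$ to
$\Re\alpha>-m$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:final}
Suppose that $(M,g)$ is non-returning and that $\square_g$ has Feynman
resolvent. For every Euler vector field $X$, there is a stable neighbourhood
$\cU$ of $\Delta$ on which $K_\alpha$ is tame log-polyhomogeneous for all
$\alpha\in\C$ and $\Im z>0$. The density $\zeta_z(\alpha)$ is defined for
$\Re\alpha>n/2$ and extends meromorphically to $\C$ with values in
$C^\infty(M)$. If $n/2-\alpha\in\N_0$, then
\begin{equation}\label{eq:explicit}
\res_XK_\alpha=2\res_{\alpha'=\alpha}\zeta_z(\alpha')
=\frac{i}{2^{n-1}\pi^{n/2}\,\Gamma(\alpha)}
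\sum_{p=0}^{n/2-\alpha}\frac{z^p}{p!}\,u_{n/2-\alpha-p}(x,x).
\end{equation}
For all other $\alpha$, both residues vanish.
\end{theorem}

\begin{proof}
Take $\cU$ and $\Lambda$ from Lemma~\ref{lem:flow}, with $\cU$ inside the union
of the sets $V\times V$ from Proposition~\ref{prop:approx}. Fix a compact
subset of $\cU$. Its images under $\psi_\tau=\tau\Phi_\tau$, $0\le\tau\le1$,
fill another compact subset of $\cU$. Near the latter,
$K_\alpha=H_\alpha^N+\mathcal E$ with $\mathcal E\in C^m$, where $m$ is as
large as we wish if $N$ is large.

The function $\mathcal E\circ\psi_\tau$ is $C^m$ in $(\tau,x,v)$ up to
$\tau=0$. For an integer $r\le m$, it thus equals its Taylor polynomial in
$\tau$ of degree $r-1$, up to $O(\tau^r)$ in $C^{m-r}$. Given $r$ and a
seminorm of $\cD'_\Lambda(\cU)$, choose $m$ so that the $C^{m-r}$ norm
dominates that seminorm. Adding the expansion from
Proposition~\ref{prop:local}, we get \eqref{eq:tame} for $K_\alpha$, to any
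order and in any seminorm. By uniqueness, the coefficients do not depend on
these choices. Every seminorm is finite on them and on $K_\alpha$, so they all
belong to $\cD'_\Lambda(\cU)$.

The remainder $\mathcal E$ produces no logarithm, and its restriction to
$\Delta$ has no pole in $\{\Re\alpha>-m\}$. Both residues can therefore be
computed from $H_\alpha^N$ with $N$ large. The remaining assertions now follow
from Proposition~\ref{prop:local} and \eqref{eq:aj}.
\end{proof}

For even $n$, the factor $1/\Gamma(\alpha)$ leaves only $\alpha=1,\dots,n/2$.
For $n\ge3$, the classical value $u_1(x,x)=-R_g(x)/6$, where $R_g$ is the
scalar curvature, turns \eqref{eq:explicit} into the Einstein--Hilbert formula
\[
\lim_{\varepsilon\to0^+}\res_X(P-i\varepsilon)^{1-n/2}
=\frac{R_g(x)}{3i\,(4\pi)^{n/2}\,\Gamma(n/2-1)} .
\]

\begin{remark}\label{rem:compare}
The hypotheses of Theorem~\ref{thm:final} enter only through
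Proposition~\ref{prop:approx}. For $\Re\alpha>0$, the parametrix of
\cite[\S5.1]{DW22} equals
\[
\frac{i^\alpha}{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{itz}\,w_t
\sum_{j=0}^N(it)^ju_j\,dt .
\]
It differs from $H_\alpha^N$ by the integral over $t\ge1$, which is smooth and
entire, and by an integral over $[0,1]$ with amplitude $O(t^{N+1})$. For large
$N$, the latter is holomorphic in $\{\Re\alpha>-m\}$ with values in $C^m$. So
Proposition~\ref{prop:approx} is equivalent to the approximation of complex
powers used in \cite[\S5.2]{DW22}, and Theorem~\ref{thm:final} holds whenever
that approximation does.
\end{remark}

\appendix
\section{A causality assumption is necessary}\label{app}

Let $M=(\R/2\pi\mathbb Z)^2$, with the flat Lorentzian metric for which
$\square_g=\partial_1\partial_2$. Then $P$ is the Fourier multiplier $-k_1k_2$.
For $\lambda\in\gamma_\varepsilon$ and $k\in\R^2$, we have
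$|k_1k_2+\lambda|\ge c(|k_1k_2|+\langle\lambda\rangle)$, and hence
\[
\big|\partial_{k_2}^j(k_1k_2+\lambda)^{-1}\big|
\le C_j\langle\lambda\rangle^{-1}|k_2|^{-j}.
\]
By summation by parts in $k_2$, the kernel of $R(\lambda)$ is microlocally
$O(\langle\lambda\rangle^{-1})$ in $C^\infty$ where $x_2\ne y_2$ and
$k_2\ne0$. The same holds with the indices exchanged. Also, $R(\lambda)$
preserves frequencies and is $O(\langle\lambda\rangle^{-1})$ on every Sobolev
space. So for $x\ne y$, the bound in Definition~\ref{def:feynman} can fail only
at pairs with a common direction $k$ for which $k_2=0$ and $x_1=y_1$, or
$k_1=0$ and $x_2=y_2$. Such a pair lies on a closed null bicharacteristic, so
it belongs to $\cF$. Thus $\square_g$ has Feynman resolvent.

On the other hand, $K_\alpha$ is a constant multiple of
\[
\sum_{k\in\mathbb Z^2}(-k_1k_2-z)^{-\alpha}e^{ik\cdot(x-y)}.
\]
For $\Re\alpha>1$, the terms with $k_1k_2\ne0$ add up to a continuous function.
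The other terms give, up to a constant function,
\[
2\pi(-z)^{-\alpha}\big(\delta(x_1-y_1)+\delta(x_2-y_2)\big).
\]
So $K_\alpha$ cannot be restricted to the diagonal, however large $\Re\alpha$
is, and $\zeta_z$ does not exist.

\begin{thebibliography}{99}

\bibitem{BDH} C.~Brouder, N.~V.~Dang, F.~H\'elein, \emph{Continuity of the
fundamental operations on distributions having a specified wave front set},
Studia Math. \textbf{232} (2016), 201--226; arXiv:1409.7662.

\bibitem{BLM} H.~Bursztyn, H.~Lima, E.~Meinrenken, \emph{Splitting theorems
for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019),
281--312.

\bibitem{CM} A.~Connes, H.~Moscovici, \emph{The local index formula in
noncommutative geometry}, Geom. Funct. Anal. \textbf{5} (1995), 174--243.

\bibitem{CY} N.~Couchet, R.~Yuncken, \emph{A groupoid approach to the Wodzicki
residue}, arXiv:2303.15787.

\bibitem{DVW} N.~V.~Dang, A.~Vasy, M.~Wrochna, \emph{Dirac operators and local
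invariants on perturbations of Minkowski space}, arXiv:2412.12714.

\bibitem{DW22} N.~V.~Dang, M.~Wrochna, \emph{Dynamical residues of Lorentzian
spectral zeta functions}, J. \'Ec. polytech. Math. \textbf{9} (2022),
1245--1292; arXiv:2108.07529.

\bibitem{DW25} N.~V.~Dang, M.~Wrochna, \emph{Complex powers of the wave
operator and the spectral action on Lorentzian scattering spaces}, J. Eur.
Math. Soc. \textbf{27} (2025), 971--1054; arXiv:2012.00712.

\bibitem{DeW} B.~S.~DeWitt, \emph{Dynamical Theory of Groups and Fields},
Gordon and Breach, 1965.

\bibitem{Gui} V.~Guillemin, \emph{A new proof of Weyl's formula on the
asymptotic distribution of eigenvalues}, Adv. Math. \textbf{55} (1985),
131--160.

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{Mei} E.~Meinrenken, \emph{Euler-like vector fields, normal forms, and
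isotropic embeddings}, arXiv:2001.10518.

\bibitem{MP} S.~Minakshisundaram, \AA.~Pleijel, \emph{Some properties of the
eigenfunctions of the Laplace-operator on Riemannian manifolds}, Canad. J.
Math. \textbf{1} (1949), 242--256.

\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem{SK} A.~Sadat Kyaee, \emph{The pseudo-Riemannian spectral zeta
function density on scattering manifolds}, arXiv:2610.05528.

\bibitem{Sch} J.~Schwinger, \emph{On gauge invariance and vacuum
polarization}, Phys. Rev. \textbf{82} (1951), 664--679.

\bibitem{Wod} M.~Wodzicki, \emph{Local invariants of spectral asymmetry},
Invent. Math. \textbf{75} (1984), 143--177.

\bibitem{Zei} R.~Zeitoun, \emph{Feynman spectral action of the wave operator
on asymptotically de Sitter spaces}, arXiv:2511.17359.

\end{thebibliography}

\end{document}
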